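\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\gr}{gr}
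\DeclareMathOperator{\codim}{codim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Torsion points on abelian varieties over abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrulefill

\medskip

\noindent\textbf{Abstract:} By a theorem of Zarhin, an abelian variety $A$ without CM factor over a number field $K$ has finite torsion over the maximal abelian extension of any finite extension $L$ of $K$. We determine the exact exponent of growth of this torsion in terms of $[L:K]$. The answer is unconditional and is expressed through the $\ell$-adic monodromy of $A$; for an elliptic curve it is $4/3$. We do the same for nilpotent extensions of given class and solvable extensions of given derived length. The main step is a sharp estimate for semisimple adelic groups: the commutator subgroup of a subgroup of index $d$ has index $O(d^{2+\e})$. It also shows that the abelianization of a subgroup of index $d$ in $\SL_n(\Z)$, $n\geq3$, has order $O(d^{1+\e})$, the exponent $1$ being optimal.

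\hrulefill

\section{Introduction}

Fix a number field $K\subset\C$ and an abelian variety $A/K$ of dimension $g\geq 1$. Ribet \cite{Ri} proved that $A$ has finitely many torsion points over the maximal cyclotomic extension of $K$. Zarhin \cite{Za} proved the same over the maximal abelian extension, provided that $A$ \emph{has no CM factor}, meaning that no non-zero abelian subvariety of $A_{\overline K}$ is of CM type. We assume this throughout. It is exactly the condition under which $A(L^{\ab})_{\tors}$ is finite for every finite extension $L/K$, and we ask how large this group can be.

\medskip

\noindent\textbf{Notation.} A \emph{commutator word} is either a single variable, of weight $1$, or a commutator $w=[w_1,w_2]$ of commutator words in disjoint variables, whose weights are then added. For a profinite group $H$ we put $w(H)=H$ in the first case and $w(H)=[w_1(H),w_2(H)]$ in the second, always taking closures. The same recursion defines $w(\Lambda)$ for a lattice $\Lambda$ in a Lie algebra. We write $\Gal_L=\Gal(\overline K/L)$ and denote by $L^w$ the fixed field of $w(\Gal_L)$. Thus $w=[x,y]$ gives $L^{\ab}$. The maximal nilpotent extension of class at most $k$ is given by a word of weight $k+1$, and the maximal solvable extension of derived length at most $k$ by a word of weight $2^k$.

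\medskip

\noindent\textbf{Definition.} We put
\[
\gamma_w(A)=\inf\left\{x>0\ \big|\ |A(L^w)_{\tors}|\ll [L:K]^x\ \text{ for all finite } L/K\right\},
\]
where the implied constant is independent of $L$. For $w=[x,y]$ we write $\gamma_{\ab}(A)$.

\medskip

In weight $1$ we have $L^w=L$, and the invariant is well understood. Masser \cite{Ma} bounded it by $g$. Hindry and Ratazzi conjectured that it is the maximum of $2\dim B/\dim\MT(B)$ over the non-zero abelian subvarieties $B$ of $A_{\overline K}$, where $\MT$ is the Mumford--Tate group. They proved this for products of varieties with monodromy $\GSp$ \cite{HR}. Le Fourn, Lombardo and Zywina \cite{LLZ} then computed the invariant for all $A$, and deduced the conjectured formula from the Mumford--Tate conjecture.

In weight $1$ one may assume that $L$ is generated by torsion points, so only fixators of finite subgroups of $A$ need to be studied. This reduction is lost in weight at least $2$: one has to control the commutator subgroup of an arbitrary open subgroup of the Galois image. To our knowledge, $\gamma_{\ab}(A)$ had not been determined even for an elliptic curve.

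Let $T_\ell$ be the Tate module of $A$ and $V_\ell=T_\ell\otimes\Q_\ell$. Let $\s_\ell\subset\End(V_\ell)$ be the derived algebra of the Lie algebra of the Galois image. For a subspace $W$ stable under $\s_\ell$, write $\s_\ell|_W$ for the image of $\s_\ell$ in $\End(W)$, and set
\[
\beta_\ell=\max_{0\neq W\subset V_\ell}\frac{\dim W}{\dim \s_\ell|_W},\qquad \beta(A)=\max_\ell\beta_\ell .
\]
The denominators are non-zero by Zarhin's theorem (see \S\ref{galois}), and $\beta_\ell$ takes finitely many values.

\begin{theo}\label{main}
Let $A/K$ have no CM factor and let $w$ be a commutator word of weight $c\geq2$. Then
\[\gamma_w(A)=c\,\beta(A).\]
More precisely, for every $\e>0$, every finite extension $L/K$ and every finite extension $F/L^w$,
\begin{equation}\label{upper}
|A(F)_{\tors}|\ll_{A,K,w,\e}\left([L:K]^c\,[F:L^w]\right)^{\beta(A)+\e},
\end{equation}
and there are extensions $L$ of unbounded degree with $|A(L^w)_{\tors}|\gg[L:K]^{c\beta(A)}$.
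\end{theo}

\begin{cor}\label{cormt}
If moreover $A$ satisfies the Mumford--Tate conjecture, then
\[
\gamma_w(A)=\max_{0\neq B\subset A_{\overline K}}\frac{2c\dim B}{\dim\MT(B)^{\der}}.
\]
\end{cor}

\begin{cor}\label{corgsp}
Let $A_{\overline K}$ be isogenous to $\prod A_i^{n_i}$, where the $A_i$ are pairwise non-isogenous and have endomorphism ring $\Z$. Assume that each $g_i=\dim A_i$ is odd or equal to $2$ or $6$. Then, unconditionally,
\[
\gamma_{\ab}(A)=\max_i\frac{4n_i}{2g_i+1}.
\]
In particular $\gamma_{\ab}(E)=4/3$ for every elliptic curve $E$ without complex multiplication.
\end{cor}

Theorem \ref{main} rests on a statement of group theory. Call a profinite group $\Gamma=\prod_\ell\Gamma_\ell$ \emph{admissible} if each $\Gamma_\ell$ is a compact open subgroup of $S_\ell(\Q_\ell)$, where the $S_\ell$ are simply connected semisimple groups of bounded dimension, and if, for almost all $\ell$, the group $S_\ell$ extends to a semisimple group scheme over $\Z_\ell$ with $\Gamma_\ell=S_\ell(\Z_\ell)$.

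\begin{theo}\label{group}
Let $\Gamma$ be admissible and let $w$ be a commutator word of weight $c$. For every open subgroup $H$ of $\Gamma$,
\[[\Gamma:w(H)]\ll_{\Gamma,w,\e}[\Gamma:H]^{c+\e}.\]
\end{theo}

This has a second application. Let $S$ be a simply connected, absolutely almost simple group over a number field, and let $\Sigma$ be a finite set of places containing the archimedean ones.

\begin{cor}\label{corarith}
Suppose that $\Delta_0=S(\mathcal O_\Sigma)$ is infinite and has finite congruence kernel. Then every subgroup $\Delta$ of finite index satisfies
\[|H_1(\Delta,\Z)|\ll_{\Delta_0,\e}[\Delta_0:\Delta]^{1+\e},\]
and the exponent $1$ cannot be lowered. By \cite{BMS}, this applies to $\SL_n(\Z)$ for $n\geq3$.
\end{cor}

A polynomial bound was known from representation growth. If $\Delta_0$ has $O(d^{\alpha+\e})$ irreducible representations of dimension at most $d$, induction of characters gives the exponent $1+\alpha$. Such an $\alpha$ exists by Lubotzky and Martin \cite{LM}, and $\alpha=2$ is allowed for $\SL_n(\Z)$ by Budur \cite{Bu}. However $\alpha\geq1/15$ in all cases \cite{LL}, so that method cannot reach the optimal exponent. For a single $\ell$-adic analytic group, Nikolov \cite{Ni} gave a polynomial bound for the torsion of $H^{\ab}$. Proposition \ref{fixedl} makes it linear in the semisimple case.

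\medskip

\noindent Section 2 gathers lemmas on Lie algebras and on subgroups of $\GL_n(\F_\ell)$. The central one bounds the index of the bracket of two lattices. Section 3 proves Theorem \ref{group} and Corollary \ref{corarith}. Section 4 bounds from below the index of the fixator of a finite subgroup of $A$ in the semisimple part of the Galois image, by the methods of \cite{HR} and \cite{LLZ}. Section 5 proves Theorem \ref{main} and its two corollaries.

\section{Preliminaries and group lemmas}

In this section ``bounded'', ``$\ell$ large'' and the constants in $\ll$ and $\asymp$ depend only on the dimensions and degrees that are fixed in each statement. They never depend on $\ell$ or on the subgroups considered.

\subsection{Brackets of lattices}

If $\Lambda$ is a submodule of a given free module over a discrete valuation ring, we write $\col\Lambda$ for the length of the quotient.

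\begin{lemma}\label{bracket}
Let $\s$ be a Lie algebra over $\Z$, free of rank $N$, with $\s\otimes\C$ semisimple. There is an integer $D\geq1$ with the following property. If $R$ is a discrete valuation ring with normalized valuation $v$, in which $D\neq0$, then all lattices $\Lambda_1,\Lambda_2\subset\s\otimes R$ satisfy
\[\col[\Lambda_1,\Lambda_2]\leq\col\Lambda_1+\col\Lambda_2+Nv(D).\]
\end{lemma}

\begin{proof}
Call a set $\Pi\subset\{1,\dots,N\}^3$ \emph{unbalanced} if there are real numbers $a_i,b_j,c_k$ such that
\[
c_k\leq a_i+b_j\ \text{ for }(i,j,k)\in\Pi,\qquad \sum c_k>\sum a_i+\sum b_j .
\]
Given three bases $(x_i)$, $(y_j)$, $(z_k)$, define $t_{ijk}$ by $[x_i,y_j]=\sum_kt_{ijk}z_k$.

We first show that, over $\C$, the support of $(t_{ijk})$ is never contained in an unbalanced set. This is an instance of the Kempf--Ness criterion \cite{KN}, and we give the direct argument. Suppose otherwise. Let $\kappa$ be the Killing form and $\sigma$ the conjugation of a compact real form, and use the Hermitian product $-\kappa(x,\sigma y)$. Number each basis by increasing weight and orthonormalize it. This does not change the three flags, so we still have $c_k\leq a_i+b_j$ whenever $t_{ijk}\neq0$. Now
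\[
\sum_{j,k}|t_{ijk}|^2=\operatorname{tr}\big(\ad x_i\,(\ad x_i)^*\big)=-\kappa(x_i,\sigma x_i)=1 .
\]
Since $\kappa([x,y],z)$ is alternating, the sums over $(i,k)$ and over $(i,j)$ also equal $1$. Hence
\[
0\leq\sum_{i,j,k}|t_{ijk}|^2(a_i+b_j-c_k)=\sum a_i+\sum b_j-\sum c_k,
\]
a contradiction.

Regard the $t_{ijk}$ as regular functions on the $\Z$-scheme $\GL_N^3$ of triples of bases. If $\Pi$ is unbalanced, those with $(i,j,k)\notin\Pi$ have no common complex zero. By the Nullstellensatz the ideal they generate contains a positive integer. Let $D$ be a common multiple of these integers, as $\Pi$ runs through the finitely many unbalanced sets.

Let $\varpi$ be a uniformizer of $R$ and let $\Lambda_3\subset\s\otimes R$ be any lattice containing $[\Lambda_1,\Lambda_2]$. Choose bases of $\s\otimes R$ such that $\Lambda_1,\Lambda_2,\Lambda_3$ are spanned by the $\varpi^{a_i}x_i$, the $\varpi^{b_j}y_j$ and the $\varpi^{c_k}z_k$ respectively. Then $v(t_{ijk})\geq c_k-a_i-b_j$. The set $\Pi$ of triples with $v(t_{ijk})\leq v(D)$ is not unbalanced, because $D$ is not in the ideal of $R$ generated by the remaining $t_{ijk}$. On $\Pi$ we have $c_k-v(D)\leq a_i+b_j$. Therefore $\sum c_k-Nv(D)\leq\sum a_i+\sum b_j$.
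\end{proof}

\subsection{Annihilators of subspaces}

Let a Lie algebra $\s$ act on a vector space $V$. For a subspace $U$, let $\Ann U=\{x\in\s\mid xU=0\}$ and $f(U)=\codim\Ann U$. The next lemma is the usual argument of maximal slope; compare \cite{LLZ}.

\begin{lemma}\label{slope}
Let $k$ be a field of characteristic $0$ and let $\s\subset\End(V)$ be a semisimple Lie algebra over $k$ with $V^{\s}=0$. Let $b$ be the maximum of $\dim U/f(U)$ over all non-zero subspaces $U\subset V\otimes\overline k$. There is a largest subspace attaining this maximum. It is defined over $k$, and it is stable under $\s$ and under the normalizer of $\s$ in $\GL(V)$.
\end{lemma}

\begin{proof}
We have $\Ann(U+U')=\Ann U\cap\Ann U'$ and $\Ann(U\cap U')\supset\Ann U+\Ann U'$. So the non-negative function $\phi=bf-\dim$ satisfies
\[\phi(U+U')+\phi(U\cap U')\leq\phi(U)+\phi(U').\]
Its zeros are thus closed under sums. The largest one is stable under $\Gal(\overline k/k)$ and under the normalizer, whose Lie algebra contains $\s$.
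\end{proof}

\subsection{Subgroups of $\GL_n(\F_\ell)$}

A connected linear algebraic group of dimension $e$ over $\F_\ell$ has between $(\ell-1)^e$ and $(\ell+1)^e$ rational points \cite[Lemma 3.5]{No}. We use this in the following form.

\begin{lemma}\label{count}
For $\ell$ large, a subgroup scheme $X\subset\GL_{n,\F_\ell}$ defined by equations of bounded degree is smooth, and $|X(\F_\ell)|\asymp\ell^{\dim\Lie X}$.
\end{lemma}

\begin{proof}
The systems of equations are parametrized by a scheme of finite type over $\Z$. Those defining a non-smooth subgroup scheme form a constructible set. By Cartier's theorem it has no point of characteristic $0$, so it lies over finitely many primes. The number of components of $X$ is bounded by B\'ezout's theorem.
\end{proof}

For a subgroup $B\subset\GL_n(\F_\ell)$, let $B^+$ be the subgroup generated by the elements $u\in B$ of order $\ell$. Let $\n(B)$ be the span of their logarithms, and let $\mathbf N_B$ be the algebraic group generated by the one-parameter groups $t\mapsto u^t=\exp(t\log u)$.

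\begin{theo}\label{nori}\textnormal{\textbf{(Nori)}}
For $\ell$ large the following hold.
\begin{enumerate}
\item One has $\Lie\mathbf N_B=\n(B)$, and $B^+=\mathbf N_B(\F_\ell)^+$ has bounded index in $\mathbf N_B(\F_\ell)$.
\item There is a commutative subgroup $C\subset B$ such that $B^+C$ has bounded index in $B$.
\end{enumerate}
\end{theo}

\begin{proof} See \cite[Theorems B and C, Remark 3.6]{No}. \end{proof}

In particular $|B^+|\asymp\ell^{\dim\n(B)}$. We record two more consequences.

First, $\mathbf N_B$ is a product of boundedly many of its one-parameter groups \cite[Proposition 2.2]{Bor}. It is thus a smooth variety of bounded degree, and so it is defined as a scheme by equations of bounded degree.

Second, $\mathbf N_B$ is an extension of a semisimple group by a unipotent group. So $B^+$, modulo a normal $\ell$-subgroup, is a quotient of the group of $\F_\ell$-points of a simply connected semisimple group of bounded dimension. Modulo its centre, the latter is a product of simple groups of order divisible by $\ell$. It follows that the composition factors of $B^+$ of order prime to $\ell$ have orders with bounded product.

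\begin{lemma}\label{commod}
Let $\ell$ be large and let $B_1,B_2$ be normal subgroups of $B\subset\GL_n(\F_\ell)$. Then
\[bxb^{-1}-x\in\n([B_1,B_2])\qquad\text{for all }b\in B_1,\ x\in\n(B_2).\]
\end{lemma}

\begin{proof}
We may assume $x=\log u$ with $u\in B_2$ of order $\ell$. The map $\varphi(t)=bu^tb^{-1}u^{-t}$ is polynomial of bounded degree. For $t\in\F_\ell$ its values lie in $M=[B_1,B_2]\cap B_2^+$, a normal subgroup of $B_2^+$. The order of $M/M^+$ is prime to $\ell$, so it is bounded by the preceding remark. Also $M^+$ is contained in $\mathbf N=\mathbf N_{[B_1,B_2]}$. Hence one coset of $\mathbf N$ contains $\varphi(t)$ for $\gg\ell$ values of $t$. Its equations have bounded degree, so it contains the whole curve $\varphi$. As $\varphi(0)=1$, this coset is $\mathbf N$, and $\varphi'(0)=bxb^{-1}-x$ lies in $\Lie\mathbf N$.
\end{proof}

The algebra $\n(B)$ does not account for the part of $B$ of order prime to $\ell$. The next lemma supplies what is missing. Let $I_B$ be the span of the matrices $b-1$, $b\in B$. Note that $\n(B)\subset I_B$, since $\log u$ is a polynomial in $u$ vanishing at $1$.

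\begin{lemma}\label{torus}
Let $\s$ be a Lie algebra of dimension $n$ over $\F_\ell$, with $\ell$ large, and let $B$ be a group of automorphisms of $\s$. Then $\n(B)\subset\Der\s$, and there is a commutative Lie algebra $\ft\subset I_B\cap\Der\s$ such that
\[|B|\ll\ell^{\dim(\n(B)+\ft)}.\]
\end{lemma}

\begin{proof}
The matrices $u^t$ satisfy the quadratic equations of $\Aut\s$ for all $t\in\F_\ell$, hence identically in $t$. This gives the first assertion.

Take $C$ as in Theorem \ref{nori}. The space $I_C$ is an ideal of the commutative algebra spanned by $C$. So the scheme-theoretic intersection $X=\Aut\s\cap(1+I_C)$ is a commutative group scheme containing $C$. It is defined by equations of degree at most $2$, and its Lie algebra is $\ft=I_C\cap\Der\s$. Apply Lemma \ref{count} to $\mathbf N_B$, $X$ and $\mathbf N_B\cap X$:
\[
|B|\ll\frac{|\mathbf N_B(\F_\ell)|\,|X(\F_\ell)|}{|(\mathbf N_B\cap X)(\F_\ell)|}\asymp\ell^{\dim\n(B)+\dim\ft-\dim(\n(B)\cap\ft)}.\qedhere
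\]
\end{proof}

\section{The index of commutator subgroups}

Fix a commutator word $w$ of weight $c\geq2$; in weight $1$ there is nothing to prove.

\subsection{If $\ell$ is fixed}

\begin{prop}\label{fixedl}
Let $\Gamma_\ell$ be a compact $\ell$-adic analytic group with semisimple Lie algebra. Every open subgroup $H$ satisfies $[\Gamma_\ell:w(H)]\ll_{\Gamma_\ell,w}[\Gamma_\ell:H]^c$.
\end{prop}

\begin{proof}
Fix a uniform open subgroup $\exp\Lambda_0$ and compute colengths in $\Lambda_0$. The group $H\cap\exp\Lambda_0$ contains a uniform subgroup of bounded index \cite[Theorem 3.10]{DDMS}. Uniform groups correspond to powerful Lie lattices, and this correspondence preserves indices \cite[Chapters 4 and 9]{DDMS}. After multiplying the lattice by $\ell^2$, we obtain $\Lambda\subset\Lambda_0$ with
\[[\Lambda,\Lambda]\subset\ell^3\Lambda,\qquad \exp\Lambda\subset H,\qquad \ell^{\col\Lambda}\ll[\Gamma_\ell:H].\]

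Let $\Lambda_1,\Lambda_2\subset\Lambda$ be lattices with $[\Lambda,\Lambda_i]\subset\ell^3\Lambda_i$. By the Jacobi identity, $\Lambda_3=[\Lambda_1,\Lambda_2]$ has the same property. Let $x\in\Lambda_1$ and $y\in\Lambda_2$. By the standard estimate for the Hausdorff series \cite[Ch.~II, \S8]{Bou}, the part of degree $k\geq3$ of $\log(e^xe^ye^{-x}e^{-y})$ is a combination of iterated brackets with coefficients of valuation at least $-(k-1)$. These brackets lie in $\ell^{3(k-2)}\Lambda_3$, and $3(k-2)-(k-1)\geq1$. Hence
\[\log(e^xe^ye^{-x}e^{-y})\equiv[x,y]\pmod{\ell\Lambda_3}.\]
The Frattini quotient of $\exp\Lambda_3$ is $\Lambda_3/\ell\Lambda_3$, so $[\exp\Lambda_1,\exp\Lambda_2]=\exp\Lambda_3$. By induction $w(H)\supset\exp w(\Lambda)$.

Over the integers of a splitting field, $\Lambda_0$ becomes commensurable with a Chevalley lattice. Changing the reference lattice, or scaling by a fixed power of $\ell$, alters colengths by bounded amounts. So Lemma \ref{bracket} and induction give $\col w(\Lambda)\leq c\col\Lambda+O(1)$.
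\end{proof}

\subsection{If $\ell$ is large}\label{large}

\begin{prop}\label{largel}
Let $S$ be a simply connected semisimple group scheme of relative dimension $N$ over $\Z_\ell$, with $\ell$ large in terms of $N$, and let $\Gamma_\ell=S(\Z_\ell)$. Every open subgroup $H$ satisfies $[\Gamma_\ell:w(H)]\ll_{N,c}[\Gamma_\ell:H]^c$.
\end{prop}

\begin{proof}
We pass to graded Lie algebras, as in \cite{LS}, adding a term of degree $0$. Let $\bar\s=\Lie S_{\F_\ell}$. Since $\ell$ is large, $\ad$ identifies $\bar\s$ with $\Der\bar\s$, and the kernel of $\Ad$ on $S(\F_\ell)$ has bounded order. Let $\Gamma_\ell(i)$ be the kernel of reduction modulo $\ell^i$, so that $\Gamma_\ell(i)/\Gamma_\ell(i+1)=\bar\s$ for $i\geq1$.

For a closed subgroup $M\subset\Gamma_\ell$, let $\overline M$ be its image in $\Aut\bar\s$. Put $\m_0=\n(\overline M)\subset\bar\s$, and for $i\geq1$ let $\m_i\subset\bar\s$ be the image of $M\cap\Gamma_\ell(i)$. Set
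\[\gr M=\prod_{i\geq0}\m_it^i\subset\bar\s[[t]].\]

\emph{Step 1: $\gr M$ is an $\F_\ell[[t]]$-module.} Taking $\ell$-th powers gives $\m_i\subset\m_{i+1}$ for $i\geq1$. For $i=0$, lift an element $u\in\overline M$ of order $\ell$ to an element $h\in M$ whose image in $S(\F_\ell)$ has order $\ell$. Write $\Ad h=1+X$. Then $X^N\equiv0\bmod\ell$, so $X^\ell\equiv0\bmod\ell^2$. Since $\binom{\ell}{j}\equiv(-1)^{j-1}\ell/j\bmod\ell^2$ for $0<j<\ell$, we get $\Ad h^\ell\equiv1+\ell\log u\bmod\ell^2$. Thus $\log u\in\m_1$.

We compute colengths in $\bar\s[[t]]$. Since $|\overline M|\gg\ell^{\dim\m_0}$ by Theorem \ref{nori},
\begin{equation}\label{indexgr}
[\Gamma_\ell:M]\asymp\frac{\ell^N}{|\overline M|}\,\ell^{\sum_{i\geq1}\codim\m_i}\ll\ell^{\col\gr M}.
\end{equation}

\emph{Step 2: if $M,M'$ are closed normal subgroups of $H$ and $M''=[M,M']$, then}
\begin{equation}\label{grcomm}
I_{\overline M}\cdot\gr M'\subset\gr M''\qquad\text{and}\qquad[\gr M,\gr M']\subset\gr M''.
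\end{equation}
In degree $0$ the first inclusion is Lemma \ref{commod}. In degree $j\geq1$ it holds because the commutator of $h\in M$ with an element of $\Gamma_\ell(j)$ of class $x$ has class $(\Ad h)x-x$. Since $\ad\m_0\subset I_{\overline M}$, it follows that $[\m_0,\m'_j]\subset\m''_j$ for all $j\geq0$, and symmetrically $[\m_i,\m'_0]\subset\m''_i$. For $i,j\geq1$ the group commutator induces the bracket, so $[\m_i,\m'_j]\subset\m''_{i+j}$.

\emph{Step 3: conclusion.} Write $\gr H=\prod\h_it^i$. Take $\ft\subset\bar\s$ from Lemma \ref{torus} applied to $\overline H$, and consider the lattice $\Lambda=\gr H+\ft[[t]]$. Its colength is at most $\codim(\h_0+\ft)+\sum_{i\geq1}\codim\h_i$. By Lemma \ref{torus} and the first relation in (\ref{indexgr}),
\[\ell^{\col\Lambda}\ll[\Gamma_\ell:H].\]
We have $[\ft,\ft]=0$. Since $\ad\ft\subset I_{\overline H}$, (\ref{grcomm}) also gives $[\ft,\gr M]\subset\gr[H,M]$ for every closed normal subgroup $M$ of $H$. Together with the second inclusion of (\ref{grcomm}), this shows by induction that $w(\Lambda)\subset\gr w(H)$ for all words of weight at least $2$.

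Over $\overline\F_\ell$, the algebra $\bar\s$ is the reduction of one of finitely many Chevalley algebras. Apply Lemma \ref{bracket} with $R=\overline\F_\ell[[t]]$. Here $v(D)=0$ because $\ell$ is large, so $\col w(\Lambda)\leq c\col\Lambda$. By (\ref{indexgr}),
\[[\Gamma_\ell:w(H)]\ll\ell^{\col w(\Lambda)}\leq\ell^{c\col\Lambda}\ll[\Gamma_\ell:H]^c.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{group}}

For a closed subgroup $M\subset\Gamma$, let $M_{(\ell)}$ be the projection to $\Gamma_\ell$ of $M\cap\prod_{q\geq\ell}\Gamma_q$. Then
\[[\Gamma:M]=\prod_\ell[\Gamma_\ell:M_{(\ell)}]\qquad\text{and}\qquad w(H)_{(\ell)}\supset w(H_{(\ell)}).\]
By Propositions \ref{fixedl} and \ref{largel}, there is a constant $C\geq1$ such that, for every $\ell$,
\[[\Gamma_\ell:w(H_{(\ell)})]\leq C\,[\Gamma_\ell:H_{(\ell)}]^c.\]
Since $S_\ell$ is simply connected, for large $\ell$ the group $\Gamma_\ell$ is perfect and generated by its pro-$\ell$ subgroups. For such $\ell$, either $H_{(\ell)}=\Gamma_\ell$ and the left side is $1$, or $[\Gamma_\ell:H_{(\ell)}]\geq\ell$. Indeed, a pro-$\ell$ group acts trivially on any set with fewer than $\ell$ elements. So, outside a finite set of primes depending only on $\Gamma$, $w$ and $\e$, the factor $C$ may be replaced by $[\Gamma_\ell:H_{(\ell)}]^\e$. Taking the product over $\ell$ proves the theorem. \qed

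\subsection{Proof of Corollary \ref{corarith}}

By strong approximation, the congruence completion of $\Delta_0$ is $\Gamma=\prod_{v\notin\Sigma}S(\mathcal O_v)$. Grouping the places above each $\ell$ and restricting scalars shows that $\Gamma$ is admissible. Let $H$ be the closure of $\Delta$ in $\Gamma$. The profinite completion $\widehat\Delta$ maps onto $H$, with kernel contained in the congruence kernel. Hence
\[|\widehat\Delta^{\ab}|\ll|H^{\ab}|=\frac{[\Gamma:[H,H]]}{[\Gamma:H]}\ll[\Gamma:H]^{1+\e}\leq[\Delta_0:\Delta]^{1+\e}.\]
As $\Delta$ is finitely generated, $H_1(\Delta,\Z)$ equals this finite group.

For optimality, fix $\ell$ with $N=\dim S_\ell>0$ and a uniform open subgroup $\exp\Lambda_0\subset\Gamma_\ell$. The inverse image of $\exp(\ell^m\Lambda_0)$ in $\Delta_0$ has index $\asymp\ell^{mN}$. It maps onto the abelian group $\exp(\ell^m\Lambda_0)/\exp(\ell^{2m}\Lambda_0)$, of order $\ell^{mN}$. \qed

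\begin{rem}
One cannot take $\e=0$ in general. Let $q$ be a product of $r$ distinct odd primes, and let $\Delta\subset\SL_4(\Z)$ consist of the matrices congruent to $1$ or $-1$ modulo each of them. Its index is at most $2^{-r}q^{15}$, and its image modulo $q^2$ is abelian of order $2^rq^{15}$.
\end{rem}

\section{Fixators of finite subgroups of $A$}

\subsection{The Galois image}\label{galois}

Let $\rho_\ell:\Gal_K\to\GL(T_\ell)$ be the $\ell$-adic representation, let $\rho=(\rho_\ell)_\ell$, and let $G_\ell\subset\GL(V_\ell)$ be the Zariski closure of the image of $\rho_\ell$.

\begin{theo}\label{image}\textnormal{\textbf{(Faltings, Bogomolov, Serre, Wintenberger)}}
After replacing $K$ by a finite extension, the following hold.
\begin{enumerate}
\item Each $G_\ell$ is connected and reductive, and $\rho_\ell(\Gal_K)$ is open in $G_\ell(\Q_\ell)$.
\item One has $\rho(\Gal_K)=\prod_\ell\rho_\ell(\Gal_K)$.
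\item Let $S_\ell$ be the simply connected cover of $G_\ell^{\der}$. For large $\ell$, it extends to a semisimple group scheme over $\Z_\ell$ acting on $T_\ell$, and $\rho_\ell(\Gal_K)$ contains the image of $S_\ell(\Z_\ell)$.
\end{enumerate}
\end{theo}

\begin{proof}
For 1, see \cite{Fa}, \cite{Bo} and \cite{Se1}. For 2, see \cite{Se2}. For 3, see \cite[Th\'eor\`emes 1 and 2]{Wi}, and also \cite[Theorem 1.2]{Zy}.
\end{proof}

Put $\Gamma_\ell=S_\ell(\Z_\ell)$ for large $\ell$. For the other primes, choose a compact open subgroup $\Gamma_\ell\subset S_\ell(\Q_\ell)$ mapping into $\rho_\ell(\Gal_K)$. We obtain an admissible group $\Gamma$ and a homomorphism
\[\pi:\Gamma\longrightarrow\rho(\Gal_K).\]

The Lie algebra of $S_\ell$ is $\s_\ell$. On the subspace $V_\ell^{\s_\ell}$, Galois acts through the torus $G_\ell/G_\ell^{\der}$. Since $A(K^{\ab})_{\tors}$ is finite \cite{Za}, this subspace is zero. So Lemma \ref{slope} applies, with $b=\beta_\ell$, and gives
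\begin{equation}\label{slopeineq}
f(U)\geq\dim U/\beta_\ell\qquad\text{for every subspace }U\subset V_\ell\otimes\overline\Q_\ell .
\end{equation}

\subsection{The index of a fixator}

The next proposition follows the method of \cite[\S\S2.1 and 4]{HR}: one filters a finite group by the orders of its points and reduces to a statement about subspaces. See \cite{LLZ} for the corresponding result for the whole Galois image.

\begin{prop}\label{fixator}
Let $\Omega$ be a finite subgroup of $A[\ell^\infty]=V_\ell/T_\ell$ and let $\Fix\Omega$ be its pointwise fixator in $\Gamma_\ell$. Then
\[[\Gamma_\ell:\Fix\Omega]\gg|\Omega|^{1/\beta_\ell},\]
with a constant independent of $\ell$ and $\Omega$.
\end{prop}

\begin{proof}
Write $N=\dim S_\ell$.

\emph{If $\ell$ is large.} Over an algebraically closed field of characteristic $0$, there are finitely many pairs formed by a simply connected semisimple group and a representation of dimension $2g$ with finite kernel and no invariants. Choose for each a split form over $\Z$. Let $b$ be its constant in Lemma \ref{slope}. The subspaces of a given dimension with $f(U)<\dim U/b$ form a closed subscheme of a Grassmannian over $\Z$. Its generic fibre is empty, hence so is its fibre at every large prime.

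The module $A[\ell]\otimes\overline\F_\ell$ has the same formal character as the reduction of the $\Z$-form attached to $(S_\ell,V_\ell)$. In characteristic $\ell$, representations of dimension at most $\ell$ of connected reductive groups are semisimple \cite{Ja}, so these two modules are isomorphic. Therefore (\ref{slopeineq}) also holds for the action of $\bar\s=\Lie S_{\ell,\F_\ell}$ on subspaces of $A[\ell]$.

For $i\geq0$ put $W_i=\ell^i\,\Omega[\ell^{i+1}]\subset A[\ell]$, so that $|\Omega|=\prod_i|W_i|$. Let $M=\Fix\Omega$, with $\m_i$ as in \S\ref{large}. For $i\geq1$, an element of $\Gamma_\ell(i)$ of class $x\in\bar\s$ sends $P\in A[\ell^{i+1}]$ to $P+x(\ell^iP)$. Hence $\m_i\subset\Ann W_i$.

The image of $M$ in $S_\ell(\F_\ell)$ lies in the algebraic fixator of $W_0$. This group has dimension at most $N-f(W_0)$. It has boundedly many components, since it is defined by linear conditions in one of finitely many representations. So it has $O(\ell^{N-f(W_0)})$ rational points. Altogether,
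\[[\Gamma_\ell:M]\gg\ell^{\sum_{i\geq0}f(W_i)}\geq|\Omega|^{1/\beta_\ell}.\]

\emph{If $\ell$ is fixed.} Choose a uniform open subgroup $\exp\Lambda_0\subset\Gamma_\ell$ with $\Lambda_0T_\ell\subset\ell^2T_\ell$. For $x\in\Lambda_0$, the endomorphisms $\exp x-1$ and $x$ of $T_\ell$ differ by an invertible factor commuting with $x$. So $\exp x$ fixes $\Omega$ exactly when $x$ lies in the lattice $\Lambda=\{x\in\Lambda_0\mid x\Omega=0\}$. As $\exp$ preserves Haar measure, it suffices to bound $[\Lambda_0:\Lambda]$ from below.

Choose a basis $e_1,\dots,e_{2g}$ of $T_\ell$ such that $\Omega$ is generated by the $\ell^{-m_k}e_k$, with $m_1\geq\dots\geq m_{2g}\geq m_{2g+1}=0$. By (\ref{slopeineq}), the map
\[\phi_k:\Lambda_0\to T_\ell^k,\qquad x\mapsto(xe_1,\dots,xe_k),\]
has rank at least $r_k=\lceil k/\beta_\ell\rceil$. The set of bases of $T_\ell$ is compact. Hence there is a constant $a\geq0$, independent of the basis, such that $\phi_k$ has a minor of size $r_k$ and valuation at most $a$.

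Now $\phi_k(\Lambda)\subset\ell^{m_k}T_\ell^k$. If $\ell^{d_1}\geq\dots\geq\ell^{d_N}$ are the elementary divisors of $\Lambda$ in $\Lambda_0$, it follows that $d_j+a\geq m_k$ for $j\leq r_k$. Abel summation gives
\[
\sum_jd_j+Na\geq\sum_k(r_k-r_{k-1})m_k=\sum_kr_k(m_k-m_{k+1})\geq\frac1{\beta_\ell}\sum_km_k .
\]
This is the required estimate.
\end{proof}

\section{Computation of the invariant $\gamma_w(A)$}

Write $\beta=\beta(A)$. The first two subsections prove Theorem \ref{main}.

\subsection{Upper bound}

Let $K'/K$ be a finite extension as in Theorem \ref{image}, and let $\pi:\Gamma\to\rho(\Gal_{K'})\subset\rho(\Gal_K)$ be the homomorphism of \S\ref{galois}. Given $L$ and $F$, put $H=\pi^{-1}(\rho(\Gal_L))$. This is an open subgroup of index at most $[L:K]$, and
\[\pi(w(H))\subset\rho(w(\Gal_L))=\rho(\Gal_{L^w}).\]
So $M=w(H)\cap\pi^{-1}(\rho(\Gal_F))$ has index at most $[F:L^w]$ in $w(H)$. By Theorem \ref{group},
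\begin{equation}\label{indexM}
[\Gamma:M]\ll[L:K]^{c+\e}\,[F:L^w].
\end{equation}

Let $\Omega=\bigoplus_\ell\Omega_\ell$ be a finite subgroup of $A(F)_{\tors}$, and let $\omega$ be the number of primes dividing $|\Omega|$. The group $M$ fixes $\Omega$, so it lies in $\prod_\ell\Fix\Omega_\ell$. By Proposition \ref{fixator} there is a constant $C$ such that
\[[\Gamma:M]\geq C^{-\omega}|\Omega|^{1/\beta}\gg_\e|\Omega|^{1/\beta-\e}.\]
Comparing with (\ref{indexM}) and renaming $\e$ gives (\ref{upper}).

\subsection{Lower bound}

Choose $\ell$ with $\beta_\ell=\beta$. Let $W\subset V_\ell$ be the subspace given by Lemma \ref{slope}. It is stable under $\Gal_K$, which normalizes $\s_\ell$. Put $T=T_\ell\cap W$ and $e=\dim\s_\ell|_W$, so that $\dim W=\beta e$.

The image of $\Gal_K$ in $\GL(T)$ has a reductive Lie algebra with derived algebra $\s_\ell|_W$. It therefore contains an open subgroup $Z\times\exp\Lambda$, where $Z$ is commutative and $\Lambda\subset\ell^2\End(T)$ is a powerful Lie lattice in $\s_\ell|_W$. Let $L_m$ be the extension of $K$ corresponding to $H_m=Z\times\exp(\ell^m\Lambda)$. Then $[L_m:K]\asymp\ell^{me}$.

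Since $c\geq2$, we have $w(H_m)=w(\exp\ell^m\Lambda)$. If two matrices are congruent to $1$ modulo $\ell^i$ and $\ell^j$ respectively, their commutator is congruent to $1$ modulo $\ell^{i+j}$. So $w(H_m)$ acts trivially on the subgroup $T/\ell^{cm}T$ of $A[\ell^{cm}]$. Hence
\[|A(L_m^w)_{\tors}|\geq\ell^{cm\dim W}\gg[L_m:K]^{c\beta}.\]
This completes the proof of Theorem \ref{main}. \qed

\subsection{Mumford--Tate groups and products}

\begin{proof}[Proof of Corollary \ref{cormt}]
Let $\s=\Lie\MT(A)^{\der}$, acting on $V=H_1(A(\C),\Q)$. By hypothesis $(\s_\ell,V_\ell)=(\s,V)\otimes\Q_\ell$ for all $\ell$. The number $b$ of Lemma \ref{slope} is unchanged by extension of the base field, so $\beta_\ell$ is the number $b$ attached to $(\s,V)$. It is attained by a $\Q$-subspace $W$ stable under $\MT(A)$. Such subspaces are exactly the $H_1(B(\C),\Q)$, for $B$ an abelian subvariety of $A_{\overline K}$. For each of them $\dim W=2\dim B$ and $\s|_W=\Lie\MT(B)^{\der}$.
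\end{proof}

\begin{rem}
The semisimple part of the Mumford--Tate conjecture cannot be avoided in Corollary \ref{cormt}. Suppose that $A$ is geometrically simple. By Deligne \cite{De} one has $\s_\ell\subset\s\otimes\Q_\ell$, so
\[\beta(A)\geq 2g/\dim\s_\ell\geq 2g/\dim\s\qquad\text{for every }\ell.\]
By Theorem \ref{main}, the formula $\gamma_{\ab}(A)=4g/\dim\MT(A)^{\der}$ is thus equivalent to the equality $\s_\ell=\s\otimes\Q_\ell$ for all $\ell$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{corgsp}]
By Serre \cite{Se1}, each $A_i$ has $\ell$-adic monodromy group $\GSp_{2g_i}$ for every $\ell$. By \cite[Th\'eor\`eme 1.4]{HR}, it follows that $\s_\ell=\bigoplus_i\mathfrak{sp}_{2g_i}$. The maximum defining $\beta_\ell$ is attained on a sum of isotypic components, so
\[
\beta(A)=\max_{I\neq\emptyset}\frac{\sum_{i\in I}2n_ig_i}{\sum_{i\in I}g_i(2g_i+1)}=\max_i\frac{2n_i}{2g_i+1}.
\]
Now apply Theorem \ref{main} with $c=2$.
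\end{proof}

\end{document}
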